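\documentclass[aps,pra,groupedaddress,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Long-time behavior of the cavity Dynamical Casimir Effect in the
presence of a multi-level atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an atom with finitely many levels changes neither the threshold
nor the increment of the exponential photon growth in the cavity dynamical
Casimir effect. This holds for arbitrary couplings, detunings and atomic
damping, without the rotating wave approximation. The atom affects only the
prefactor, which we study for a strong resonant coupling. For a three-level
ladder we bound the mean excitation number from both sides at all times, and
we solve the strong-coupling dynamics in closed form when the two couplings are
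equal. For a two-level atom or the V configuration, where the main resonance
has been regarded as forbidden, the prefactor equals
$\exp[-(2-\pi/2+o(1))G^{2}/\varepsilon^{2}]$, with $G$ the coupling constant
and $\varepsilon$ the modulation depth.
\end{abstract}

\maketitle

\section{Introduction}

Photons created from vacuum in the Dynamical Casimir Effect (DCE) can be
monitored by a detector kept inside the cavity, and the back action of such
detectors has been studied for many models (see the reviews
\cite{Monitor,Fifty}). We take one mode with the frequency
$\omega_{t}=1+\varepsilon\sin(\eta t)$, where $0<\varepsilon\ll1$ and
$\hbar=1$. Its Hamiltonian is \cite{Law94}
\begin{equation}
H_{c}=\omega_{t}n-i\frac{\dot{\omega}_{t}}{4\omega_{t}}
\left(a^{2}-a^{\dagger2}\right),\qquad n=a^{\dagger}a .
\label{Hc}
\end{equation}
At the main resonance $\eta=2$ the empty cavity contains
$\langle n_{0}\rangle=\sinh^{2}(\varepsilon t/2)$ photons on average
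\cite{DK96}.

A resonant two-level atom with the coupling $g\gg\varepsilon$ was found to
suppress this growth \cite{PLA}. Dodonov and Dodonov \cite{Three} discovered
that a third level restores it in the ladder configuration, but not in the
V configuration. They reduced the ladder problem to a chain of approximate
equations and observed numerically, for $\varepsilon t\lesssim10$, that the
increment equals that of the empty cavity. Neither a solution of the chain nor
a bound on its error was given. Later work covered two atoms \cite{TwoAtoms}
and $N$-level ladders \cite{Nlevel,Monitor}. It led to a parity rule for
$g\gg\varepsilon$: the growth is unlimited for odd $N$, whereas no more than
$N-2$ photons appear for even $N$. The rule was obtained by dropping rapidly
oscillating terms and was supported by numerical integration. To our knowledge,
the long-time increment has been derived only for a detector modeled by a
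harmonic oscillator, which halves it at strong coupling \cite{Nlevel}.

We address three questions. 1) Can a detector with finitely many levels change
the increment at all? 2) How many photons are created with a ladder atom, and
with what statistics? 3) How long does the suppression by a two-level or V atom
last?

For the first question we use the general master equation
\begin{gather}
\dot{\rho}=-i[H_{c}+H_{a}+H_{I},\rho]+\kappa\mathfrak{D}[a]\rho
+\sum_{j}\mathfrak{D}[O_{j}]\rho ,\label{meq}\\
H_{I}=aL^{\dagger}+a^{\dagger}L ,\notag
\end{gather}
where $\mathfrak{D}[O]\rho=O\rho O^{\dagger}-\{O^{\dagger}O,\rho\}/2$. Here
$H_{a}=H_a^\dagger$, $L$ and $O_{j}$ are arbitrary $N\times N$ atomic matrices,
which may be bounded functions of time. The choice $L=L^{\dagger}$ includes the
counter-rotating terms.

For the other two questions we use the lossless resonant model of
\cite{Three,Nlevel}, in the interaction picture and the Rotating Wave
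Approximation (RWA). With the time $\tau=\varepsilon t/2$ and
$\Lambda=2g/\varepsilon$ its Hamiltonian reads
\begin{gather}
H=S+\Lambda V,\qquad S=\frac{i}{2}\left(a^{\dagger2}-a^{2}\right),
\label{H}\\
V=\sum_{j=1}^{N-1}\frac{g_{j}}{g}
\left(a\sigma_{j+1,j}+a^{\dagger}\sigma_{j,j+1}\right),\notag
\end{gather}
where $\sigma_{ij}=|\mathbf{i}\rangle\langle\mathbf{j}|$, $g_{j}>0$ and
$g_{1}=g$. The state is $\psi(\tau)=e^{-iH\tau}|\mathbf{1},0\rangle$. Strong
coupling means $\Lambda\rightarrow\infty$ at fixed $N$ and fixed ratios
$g_{j}/g$, and $C$ denotes constants independent of $\tau$ and $\Lambda$.

Section II answers the first question for all configurations and then treats
ladders with odd $N$. Section III treats the V configuration and even $N$. All
the results are analytical. The main ones are stated in italics and followed by
their proofs.

\section{Ladder configuration}

\subsection{Arbitrary field-atom coupling}
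\label{general}

The first result does not depend on the arrangement of the levels. Let the
empty lossless cavity be parametrically unstable, with the Floquet exponent
$\mu>0$ (for $\eta=2$ one has $\mu\simeq\varepsilon/2$), and put
$\gamma=\mu-\kappa/2$.

\emph{If $\gamma>0$ and the field starts from vacuum, then for every atom
described by Eq. (\ref{meq})}
\begin{equation}
\langle n(t)\rangle=\cK(t)\,e^{2\gamma t}+O(e^{\gamma t}),
\label{law}
\end{equation}
\emph{where $\cK(t)$ is periodic and strictly positive. If $\gamma<0$, then
$\langle n(t)\rangle$ is bounded.}

The reason is that the atom exerts a bounded force on the field, whereas the
vacuum fluctuations are unbounded. The classical counterpart of this idea is
known in control theory, where a constrained input cannot stabilize an unstable
linear system with noise \cite{Control}.

Let $X=(a+a^{\dagger})/\sqrt{2}$ and $P=(a-a^{\dagger})/(i\sqrt{2})$. By the
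Floquet theorem there are two independent real combinations $Y$ and $Z$ of $X$
and $P$, with coefficients periodic up to a common sign, such that
\[
\partial_{t}Y+i[H_{c},Y]=\mu Y,\qquad \partial_{t}Z+i[H_{c},Z]=-\mu Z .
\]
Write $Y=v^{\ast}a+va^{\dagger}$. Then $[a,f(Y)]=vf^{\prime}(Y)$ and
$[a^{\dagger},f(Y)]=-v^{\ast}f^{\prime}(Y)$, while $H_{a}$ and $O_{j}$ commute
with $f(Y)$. Hence Eq. (\ref{meq}) gives the exact relation
\begin{equation}
\frac{d}{dt}\langle f(Y)\rangle=\langle(\gamma Y+B)f^{\prime}(Y)\rangle
+\frac{\kappa|v|^{2}}{2}\langle f^{\prime\prime}(Y)\rangle ,
\label{f}
\end{equation}
where $B=i[H_{I},Y]=i(vL^{\dagger}-v^{\ast}L)$ is a Hermitian atomic matrix.
(All moments of $n$ are finite at finite times, since the generator is at most
quadratic in $a$ and $a^{\dagger}$.) We define $R=\sup_{t}\|B\|/\gamma$.

First take $f=Y^{2}$ and put $m(t)=e^{-2\gamma t}\langle Y^{2}\rangle$. Then
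\begin{equation}
|\dot{m}|\leq2\gamma Re^{-\gamma t}\sqrt{m}+\kappa|v|^{2}e^{-2\gamma t}.
\label{m}
\end{equation}
The derivative of $\sqrt{1+m}$ is therefore integrable. So $m$ is bounded, and
$m(t)=m_{\infty}+O(e^{-\gamma t})$.

Next take $f(y)=(|y|-R)_{+}^{2}$, where $y_{+}=\max(y,0)$. For this function
$0\leq f^{\prime\prime}\leq2$, and the matrix inequality
$(\gamma y+B)f^{\prime}(y)\geq2\gamma f(y)$ holds for every real $y$. Thus
$e^{-2\gamma t}\langle f(Y)\rangle$ never decreases. Since $f(y)\leq y^{2}$,
\begin{equation}
m_{\infty}\geq e^{-2\gamma t}\langle(|Y|-R)_{+}^{2}\rangle_{t}
\geq\langle(|Y|-R)_{+}^{2}\rangle_{0}>0 .
\label{mono}
\end{equation}
The last average is positive because $Y$ has a Gaussian distribution in vacuum.

Equation (\ref{f}) holds for $Z$ as well, with $-\mu-\kappa/2$ in place of
$\gamma$, so $\langle Z^{2}\rangle$ is bounded. The same argument bounds
$\langle Y^{2}\rangle$ when $\gamma<0$. Finally, $n+1/2$ is a positive definite
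quadratic form in $Y$ and $Z$ with periodic coefficients. If $\alpha(t)>0$ is
the coefficient of $Y^{2}$, the Schwarz inequality for the cross term gives
Eq. (\ref{law}) with $\cK(t)=\alpha(t)m_{\infty}$. This completes the proof.

The proof applies equally to the model (\ref{H}), where $Y=X$, $Z=P$ and
$\gamma=\varepsilon/2$. The prefactor is then a constant,
\begin{equation}
\cK=\lim_{t\rightarrow\infty}e^{-\varepsilon t}\langle n\rangle
=\frac{m_{\infty}}{2}
\geq\frac{1}{\sqrt{\pi}}\int_{0}^{\infty}y^{2}e^{-(y+R)^{2}}dy .
\label{K}
\end{equation}
For the empty cavity $\cK=1/4$. Integration of Eq. (\ref{m}) gives
$|\sqrt{2\cK}-1/\sqrt{2}|\leq R$, which settles the weak coupling case
$R\ll1$. For an oscillator detector $B$ is unbounded, so there is no conflict
with \cite{Nlevel}.

\subsection{Strong coupling for an odd number of levels}

The operator $V$ conserves the excitation number
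$\cN=n+\sum_{j}(j-1)\sigma_{jj}$, and $S$ changes it by two. We call the
eigenspace $\cN=2k$ the $k$th layer. Only these layers are populated. The block
of $S$ between the layers $k$ and $k+1$ has the norm
\[
\beta_{k}=\sqrt{(k+1/2)(k+1)}\leq k+3/4 .
\]
If an operator equals the number $F_{k}$ on the layer $k$, the derivative of
its average is thus at most the average of
$\beta_{k}|F_{k+1}-F_{k}|+\beta_{k-1}|F_{k}-F_{k-1}|$. Applying this to
$M=\cN+2$ and to $M^{2}$, we get for any vector $\chi$ in these layers
\begin{equation}
\|M^{p}e^{-iH\tau}\chi\|\leq e^{2p\tau}\|M^{p}\chi\|,
\qquad p=0,\tfrac{1}{2},1 .
\label{weight}
\end{equation}

For odd $N$, the restriction of $V$ to a layer is a tridiagonal matrix of odd
order with zero diagonal. It has exactly one normalized null vector
$|D_{k}\rangle$, the dark state, whose components lie on the odd atomic levels
and alternate in sign \cite{Nlevel,Monitor}. We take its first component
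positive. Let $\Pi$ be the projector on all the dark states, and let
$J=\Pi S\Pi$. The amplitudes of
$\varphi(\tau)=e^{-iJ\tau}|\mathbf{1},0\rangle=\sum_{k}c_{k}|D_{k}\rangle$ obey
\begin{equation}
\dot{c}_{k}=b_{k-1}c_{k-1}-b_{k}c_{k+1},\qquad c_{k}(0)=\delta_{k0},
\label{chain}
\end{equation}
with $b_{k}=\langle D_{k+1}|a^{\dagger2}|D_{k}\rangle/2>0$ and $b_{-1}=0$. From
here on the dot means $d/d\tau$. Since $b_{k}\leq\beta_{k}$, the estimate
(\ref{weight}) also holds for $J$. For $N=3$, Eq. (\ref{chain}) is the chain of
\cite{Three} written in an orthonormal basis.

\emph{For every odd $N$ and all $\tau\geq0$,}
\begin{gather}
\|\psi-\varphi\|\leq C(1+\tau)/\Lambda ,\label{err0}\\
\left|\langle n^{j}\rangle_{\psi}-\langle n^{j}\rangle_{\varphi}\right|
\leq Ce^{2j\tau}/\Lambda ,\qquad j=1,2 .\label{err}
\end{gather}
\emph{Moreover, $\cK=\cK_{\infty}+O(\varepsilon/g)$, where the prefactor
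$\cK_{\infty}$ of the chain (\ref{chain}) is strictly positive.}

The replacement of $H$ by $J$ is a quantum Zeno limit \cite{Zeno}, and we use
the first-order dressing familiar from error bounds for such limits
\cite{Gong,Burgarth}. The additional difficulty here is that $S$ is unbounded
and exceeds $\Lambda V$ for $n\gg\Lambda^{2}$.

For large $k$ we identify every layer with $\mathbb{C}^{N}$ through the atomic
label. We say that an operator has order $\nu$ if it connects only layers a
bounded distance apart and its blocks, for large $k$, equal $k^{\nu}$ times
matrices analytic in $1/k$. The operator $V$ has order $1/2$, and zero is a
simple eigenvalue of its leading matrix. Hence $\Pi$ has order $0$, and the
operator $V^{+}$, which inverts $V$ on the range of $1-\Pi$ and annihilates the
dark states, has order $-1/2$. The operator $S$ has order $1$, but its leading
blocks are $\pm ik$ times the unit matrix. The leading terms therefore cancel in
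a commutator, so \emph{commutation with $S$ does not raise the order}. It
follows that
\[
W=-V^{+}S\Pi=-V^{+}[S,\Pi]\Pi
\]
and $[S,W]$ both have order $-1/2$.

Put $\chi=\varphi+W\varphi/\Lambda$. From $V\varphi=0$, $VW=-(1-\Pi)S\Pi$ and
$W\Pi=W$ we find $H\chi-i\dot{\chi}=[S,W]\varphi/\Lambda$. Consequently
\begin{align*}
\Lambda(\psi-\varphi)={}&W\varphi-e^{-iH\tau}W|\mathbf{1},0\rangle\\
&-i\int_{0}^{\tau}e^{-iH(\tau-\tau^{\prime})}[S,W]\varphi(\tau^{\prime})
\,d\tau^{\prime}.
\end{align*}
For $A=W$ or $A=[S,W]$ we have $\|M^{1/2}A\varphi\|\leq C$ and
$\|MA\varphi\|\leq C\|M^{1/2}\varphi\|\leq Ce^{\tau}$. Now Eq. (\ref{weight})
with $p=0$ gives Eq. (\ref{err0}). With $p=1/2$ and $p=1$ it gives
$\|M^{p}(\psi-\varphi)\|\leq Ce^{2p\tau}/\Lambda$, which implies
Eq. (\ref{err}).

It remains to show that $\cK_{\infty}>0$. This does not follow from
Eq. (\ref{K}), whose right-hand side vanishes as $\Lambda\rightarrow\infty$.
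The ratio $b_{k}/k$ is analytic in $1/k$ and tends to unity, so the sequence
\begin{equation}
d_{k}=b_{k}^{2}-b_{k-1}^{2}-2k
\label{d}
\end{equation}
is bounded. Differentiating twice with the help of Eq. (\ref{chain}), we get
$d^{2}\langle\cN\rangle_{\varphi}/d\tau^{2}
=4\langle\cN\rangle_{\varphi}+4\bar{d}$, where
$\bar{d}=\sum_{k}d_{k}c_{k}^{2}$. Therefore
\begin{equation}
\langle\cN\rangle_{\varphi}=2\int_{0}^{\tau}\sinh[2(\tau-\tau^{\prime})]\,
\bar{d}(\tau^{\prime})\,d\tau^{\prime}=\cK_{\infty}e^{2\tau}+O(1),
\label{int}
\end{equation}
and it suffices to prove that $\langle\cN\rangle_{\varphi}$ is unbounded.

Up to phases, $J$ is the Jacobi matrix with zero diagonal and off-diagonal
elements $b_{k}$. It is self-adjoint because $\sum_{k}1/b_{k}=\infty$. Let $E$
be real, let $u_{k}$ be a nonzero real solution of
$b_{k}u_{k+1}+b_{k-1}u_{k-1}=Eu_{k}$ for $k\geq1$, and put
\[
F_{k}=b_{k}^{2}(u_{k}^{2}+u_{k+1}^{2})-Eb_{k}u_{k}u_{k+1}.
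\]
The recurrence gives $F_{k}-F_{k-1}=(2k+d_{k})u_{k}^{2}$, while
$F_{k}=k^{2}(u_{k}^{2}+u_{k+1}^{2})[1+O(1/k)]$. Hence
$F_{k+1}/F_{k-1}=1+2/k+O(k^{-2})$. Thus $F_{k}/k$, and with it
$k(u_{k}^{2}+u_{k+1}^{2})$, stays between two positive constants for large $k$.
So no solution is subordinate, that is, none has $\sum_{j\leq k}u_{j}^{2}$
negligible compared with the same sum for another solution. By the
Khan--Pearson theorem \cite{Khan}, the singular part of the spectral measure is
carried by the energies at which a subordinate solution exists. The spectrum of
$J$ is therefore absolutely continuous, and the Riemann--Lebesgue lemma gives
\begin{equation}
\lim_{\tau\rightarrow\infty}c_{k}(\tau)=0\quad\text{for every }k .
\label{escape}
\end{equation}
Hence $\langle\cN\rangle_{\varphi}\rightarrow\infty$, and $\cK_{\infty}>0$.

\subsection{Photon number and population of the third level}

For $N=3$ we introduce the parameters
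\[
s=\frac{g_{2}^{2}}{2(g^{2}+g_{2}^{2})},\qquad
\zeta=\frac{s}{1-s}=\frac{g_{2}^{2}}{2g^{2}+g_{2}^{2}} .
\]
The dark states are $|D_{0}\rangle=|\mathbf{1},0\rangle$ and
\[
|D_{k}\rangle=\frac{g_{2}\sqrt{2k-1}\,|\mathbf{1},2k\rangle
-g\sqrt{2k}\,|\mathbf{3},2k-2\rangle}{\sqrt{2kg^{2}+(2k-1)g_{2}^{2}}},
\]
so that
\begin{equation}
b_{k}^{2}=\frac{(k-1/2)(k+1)(k+s)^{2}}{(k-s)(k+1-s)},\qquad k\geq0 .
\label{b}
\end{equation}

\emph{For any ratio $g_{2}/g$ and all $\tau>0$,}
\begin{equation}
\zeta\,\frac{1+2\zeta+3\zeta^{2}}{4+2\zeta}\leq
\frac{\langle n+2\sigma_{33}\rangle_{\varphi}}{\sinh^{2}\tau}\leq\zeta .
\label{bounds}
\end{equation}
\emph{The same bounds hold for $4\cK_{\infty}$. The population of the third
level has the limit}
\begin{equation}
\lim_{\tau\rightarrow\infty}\langle\sigma_{33}\rangle_{\varphi}
=\frac{g^{2}}{g^{2}+g_{2}^{2}} .
\label{s33}
\end{equation}

The two sides of Eq. (\ref{bounds}) differ by less than a factor of four, and
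they merge for $g_{2}\gg g$. For the ratios $g_{2}/g=4/3$ and $1/3$ used in
Fig. 2 of \cite{Three}, they confine $4\cK_{\infty}$ to the intervals
$(0.24,0.48)$ and $(0.014,0.053)$, respectively.

To prove Eq. (\ref{bounds}), note that $d_{0}=b_{0}^{2}=\zeta/2$ and
\[
\Delta\equiv d_{0}-d_{1}=\frac{3(1-2s)}{(1-s)(2-s)}
=\frac{3(1-\zeta^{2})}{2+\zeta}.
\]
Expansion of Eq. (\ref{b}) in partial fractions of $z=k-s$ yields
\[
\frac{d_{0}-d_{k}}{1-2s}=\frac{3-4s}{2(1-s)}-\frac{2s^{2}(1+s)}{z(z-1)}
+\frac{s(3/2-s)(1-2s)}{z(z+1)} .
\]
For $k\geq2$ we have $z>3/2$, since $0<s<1/2$. The three fractions on the right
then lie in $[1,(3-s)/2]$, $[0,1]$ and $[0,2s/5]$, respectively. The
right-hand side is thus between $0$ and $3/2$, so $0\leq d_{0}-d_{k}\leq\Delta$
for all $k$. Also
$1-c_{0}^{2}\leq\|\varphi(\tau)-\varphi(0)\|^{2}\leq b_{0}^{2}\tau^{2}$. Hence
\[
(\zeta/2)(1-\Delta\,\tau^{2})\leq\bar{d}(\tau)\leq\zeta/2 .
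\]
The integral operator in Eq. (\ref{int}) has a positive kernel. It maps $1$ to
$2\sinh^{2}\tau$ and $\tau^{2}$ to $\sinh^{2}\tau-\tau^{2}$. Therefore
$\zeta(1-\Delta/2)\leq\langle\cN\rangle_{\varphi}/\sinh^{2}\tau\leq\zeta$,
which is Eq. (\ref{bounds}).

Equation (\ref{s33}) follows from Eq. (\ref{escape}) and the identity
$\langle\sigma_{33}\rangle_{\varphi}=(1-2s)\sum_{k}kc_{k}^{2}/(k-s)$. By
Eq. (\ref{err0}), it describes the exact state for $1\ll\tau\ll\Lambda$.

\subsection{Exact solution for equal couplings}

For $g_{2}=g$ we have $s=1/4$. The numbers (\ref{b}) are then, up to a scale
factor, recurrence coefficients of symmetric continuous Hahn polynomials
\cite{Askey}, which suggests that the chain is solvable.

\emph{For $g_{2}=g$ the solution of Eq. (\ref{chain}) is}
\begin{equation}
c_{k}=\frac{2^{1/4}\Gamma(3/4)}{\sqrt{\pi}\,\Gamma(1/4)}\,A_{k}\,
\frac{Q_{k-3/4}(\coth\varepsilon t)}{(\sinh\varepsilon t)^{1/4}},
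\label{exact}
\end{equation}
\emph{where $Q_{\nu}$ is the Legendre function of the second kind and}
\[
A_{k}=\left[\frac{(2k)!}{4^{k}(k!)^{2}}\,\frac{4k-1}{2k-1}\right]^{1/2}.
\]

We verify this directly. The substitution $c_{k}=A_{k}u_{k}$ turns
Eq. (\ref{chain}) into
\begin{equation}
\left(k-\tfrac{1}{4}\right)\dot{u}_{k}=k\left(k-\tfrac{3}{4}\right)u_{k-1}
-\left(k-\tfrac{1}{2}\right)\left(k+\tfrac{1}{4}\right)u_{k+1}.
\label{u}
\end{equation}
The variable $w=\coth2\tau$ obeys $\dot{w}=-2(w^{2}-1)$. From the standard
identities \cite{Lebedev}
\begin{gather*}
(2\nu+1)wQ_{\nu}=(\nu+1)Q_{\nu+1}+\nu Q_{\nu-1},\\
(2\nu+1)(w^{2}-1)Q_{\nu}^{\prime}=\nu(\nu+1)(Q_{\nu+1}-Q_{\nu-1}),
\end{gather*}
the functions $f_{\nu}=(\sinh2\tau)^{-1/4}Q_{\nu}(w)$ satisfy
\[
\left(\nu+\tfrac{1}{2}\right)\dot{f}_{\nu}
=\nu\left(\nu+\tfrac{3}{4}\right)f_{\nu-1}
-(\nu+1)\left(\nu+\tfrac{1}{4}\right)f_{\nu+1}.
\]
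For $\nu=k-3/4$ this is Eq. (\ref{u}). The initial condition follows from the
large-$w$ form
$Q_{\nu}(w)\sim\sqrt{\pi}\,\Gamma(\nu+1)(2w)^{-\nu-1}/\Gamma(\nu+3/2)$. Finally,
the amplitudes (\ref{exact}) decay exponentially in $k$, uniformly on bounded
time intervals. Conservation of the norm makes such a solution unique.

To find the photon statistics we put $w=\cosh\xi$, so that
$\sinh\xi=1/\sinh2\tau$ and $\xi\simeq2e^{-2\tau}$ at large times. The
representation \cite{Lebedev}
\[
Q_{\nu}(\cosh\xi)=\int_{\xi}^{\infty}
\frac{e^{-(\nu+1/2)\theta}\,d\theta}{\sqrt{2\cosh\theta-2\cosh\xi}}
\]
shows that $Q_{k-3/4}(\cosh\xi)$ tends to the Macdonald function $K_{0}(y)$ as
$\xi\rightarrow0$ at fixed $y=k\xi$. Because
$2\cosh\theta-2\cosh\xi\geq\theta^{2}-\xi^{2}$, it also shows that
$Q_{k-3/4}(\cosh\xi)\leq K_{0}(3y/4)$ for $k\geq1$. Since
$A_{k}^{2}\sim2/\sqrt{\pi k}$, dominated convergence implies that the
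distribution of $y=ne^{-\varepsilon t}$ tends, with all its moments, to
\begin{equation}
\mathcal{P}(y)=\frac{4\sqrt{2\pi}}{\Gamma(1/4)^{4}}\,
\frac{K_{0}^{2}(y)}{\sqrt{y}} .
\label{dist}
\end{equation}
The integral $\int_{0}^{\infty}y^{\lambda-1}K_{0}^{2}(y)\,dy
=2^{\lambda-3}\Gamma(\lambda/2)^{4}/\Gamma(\lambda)$ confirms the
normalization. It gives $\langle y\rangle=4[\Gamma(3/4)/\Gamma(1/4)]^{4}$ and
$\langle y^{2}\rangle=1/48$. Thus the mean photon number and the Mandel factor
$Q=\langle(\Delta n)^{2}\rangle/\langle n\rangle-1$ behave as
\begin{gather}
\frac{\langle n\rangle}{\langle n_{0}\rangle}\rightarrow
16\left[\frac{\Gamma(3/4)}{\Gamma(1/4)}\right]^{4}\approx0.209,
\label{ratio}\\
\frac{Q}{\langle n\rangle}\rightarrow
\frac{1}{768}\left[\frac{\Gamma(1/4)}{\Gamma(3/4)}\right]^{8}-1\approx6.65 .
\label{mandel}
\end{gather}
For the empty cavity the second limit is $2$, so Eq. (\ref{mandel}) quantifies
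the hyper-Poissonian statistics noticed in \cite{Three}. By Eq. (\ref{err}),
both values hold for the full Hamiltonian (\ref{H}) up to $O(\varepsilon/g)$.

\section{V configuration}

In the resonant V configuration the interaction is
$a(g\sigma_{21}+g_{3}\sigma_{31})+H.c.$ The ground level couples only to
$(g|\mathbf{2}\rangle+g_{3}|\mathbf{3}\rangle)/G$, where
$G=\sqrt{g^{2}+g_{3}^{2}}$. The problem is therefore the case $N=2$ of
Eq. (\ref{H}), with
\[
\Lambda=2G/\varepsilon,\qquad R=\Lambda/\sqrt{2},\qquad V^{2}=\cN .
\]
The two-level atom corresponds to $g_{3}=0$. We know from Eq. (\ref{K}) that
$\cK>0$. Let $t_{\ast}$ be the first time at which $\langle n\rangle=1$.

\emph{For $G/\varepsilon\rightarrow\infty$, both $-\ln\cK$ and
$\varepsilon t_{\ast}$ are equal to}
\begin{equation}
\left[2-\frac{\pi}{2}+o(1)\right]\frac{G^{2}}{\varepsilon^{2}} .
\label{sharp}
\end{equation}

For comparison, the Jaynes--Cummings spectrum under a resonant linear drive
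becomes continuous only at a critical drive strength \cite{Carm}. For the
parametric drive the growth occurs at every $\varepsilon>0$.

We label the layers by $r_{k}=2\sqrt{k}/R$. The eigenvalues of $\Lambda V$ in
the layer $k$ are then $\pm r_{k}R^{2}$. The leading term of Eq. (\ref{sharp})
is $I_{\ast}R^{2}$, where
\begin{align}
I_{\ast}&=\int_{0}^{\sqrt{2}-1}r\arccosh\frac{1-2r}{r^{2}}\,dr\notag\\
&=\int_{0}^{\sqrt{2}-1}\frac{r\,dr}{\sqrt{1-2r-r^{2}}}=1-\frac{\pi}{4}.
\label{I}
\end{align}
The second form follows by integration by parts. In the language of the discrete
WKB method \cite{Braun}, the atom creates a barrier whose top lies at $r=1$ and
at the energy $R^{2}/2$, and $e^{-I_{\ast}R^{2}}$ is the weight of that energy
in the initial state. We prove Eq. (\ref{sharp}) by two matching bounds.

\subsection{Upper bound on the photon number}
\label{upper}

Let $H^{\prime}$ be the compression of $H$ to the layers
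$k\leq k_{1}=\lfloor R^{2}/4\rfloor$. Take a normalized eigenvector of
$H^{\prime}$ with the eigenvalue $\pm hR^{2}$, $h\geq0$, and denote by $U_{k}$
its norm in the layer $k$. The eigenvalue equation implies
\begin{equation}
R^{2}|h-r_{k}|\,U_{k}\leq(k+1)(U_{k-1}+U_{k+1}),
\label{U}
\end{equation}
with $U_{-1}=U_{k_{1}+1}=0$.

We use the following comparison. Suppose that $2w_{k}U_{k}\leq U_{k-1}+U_{k+1}$
for $0\leq k\leq j$, with nonincreasing $w_{k}\geq1$. Induction on $k$ gives
$U_{k}\leq e^{-\arccosh w_{k}}U_{k+1}$, and so
\begin{equation}
U_{0}\leq\exp\Big(-\sum_{k\leq j}\arccosh w_{k}\Big).
\label{comp}
\end{equation}
The same estimate bounds $U_{k_{1}}$ if the layers are counted from the top.
Below we replace such sums by integrals, with $dk=R^{2}r\,dr/2$. The summands
are monotonic and at most $O(\ln R)$, so the errors are $o(R^{2})$ uniformly
in $h$.

Let first $h\leq1/2$ and $\delta=1-2h$. Near the bottom, Eq. (\ref{U}) permits
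the choice $w_{k}=2(h-r_{k+1})/r_{k+1}^{2}$. This gives
$U_{0}^{2}\leq\exp[-I_{1}R^{2}+o(R^{2})]$, with
\[
I_{1}=\int r\arccosh\frac{2(h-r)}{r^{2}}\,dr\geq4h^{2}I_{\ast}
\geq(1-2\delta)I_{\ast}.
\]
The integral runs over the $r>0$ for which the argument exceeds unity, and the
first inequality follows from the substitution $r\rightarrow2hr$.

Near the top, for $1-\sqrt{\delta}\leq r\leq1$, we have
\[
\frac{2(r-h)}{r^{2}}=1+\frac{\delta-(1-r)^{2}}{r^{2}}\geq1+\delta-(1-r)^{2}.
\]
So we may choose $w_{k}=[1+\delta-(1-r_{k})^{2}]\,k/(k+1)$, which decreases away
from the top. Since $\arccosh(1+y)\geq\sqrt{y}$ for $0\leq y\leq1$, we obtain
$U_{k_{1}}^{2}\leq\exp[-I_{2}R^{2}+o(R^{2})]$, with
\[
I_{2}=\int_{0}^{\sqrt{\delta}}(1-y)\sqrt{\delta-y^{2}}\,dy
\geq\left(\frac{\pi}{4}-\frac{1}{3}\right)\delta .
\]
Now $\pi/4-1/3>0.45>2I_{\ast}$, so $I_{1}+I_{2}\geq I_{\ast}$. For $h>1/2$ the
numbers $w_{k}$ chosen near the bottom for $h=1/2$ remain admissible, and they
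give $I_{\ast}$ directly. Hence every eigenvector satisfies
\begin{equation}
U_{0}U_{k_{1}}\leq\exp[-I_{\ast}R^{2}/2+o(R^{2})].
\label{prod}
\end{equation}

There are only $2k_{1}+1$ eigenvectors. The norm of
$\psi^{\prime}(\tau)=e^{-iH^{\prime}\tau}|\mathbf{1},0\rangle$ in the top layer
therefore obeys the bound (\ref{prod}) at all times. The vector
$(H-H^{\prime})\psi^{\prime}$ lies in the layer $k_{1}+1$, and its norm is
larger by a factor of at most $k_{1}+1$. Inserting this in
\[
\psi-\psi^{\prime}=-i\int_{0}^{\tau}e^{-iH(\tau-\tau^{\prime})}
(H-H^{\prime})\psi^{\prime}(\tau^{\prime})\,d\tau^{\prime}
\]
and using Eq. (\ref{weight}), we find
\begin{gather}
\|\psi-\psi^{\prime}\|\leq\tau\exp[-I_{\ast}R^{2}/2+o(R^{2})],
\label{rare}\\
\|M^{1/2}(\psi-\psi^{\prime})\|\leq\exp[\tau-I_{\ast}R^{2}/2+o(R^{2})].
\label{duh}
\end{gather}

The state $\psi^{\prime}$ contains few photons. Indeed,
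$\|H^{\prime}\psi^{\prime}\|=1/\sqrt{2}$ is conserved, and
$\cN\leq\Lambda^{2}/4$ in the retained layers. Therefore
\begin{align*}
\Lambda\|\cN^{1/2}\psi^{\prime}\|&\leq2^{-1/2}+\|S\psi^{\prime}\|
\leq3/2+\|\cN\psi^{\prime}\|\\
&\leq3/2+(\Lambda/2)\|\cN^{1/2}\psi^{\prime}\| .
\end{align*}
Together with Eq. (\ref{duh}) this gives, for all $\tau$,
\begin{equation}
\langle n\rangle^{1/2}\leq3/\Lambda+\exp[\tau-I_{\ast}R^{2}/2+o(R^{2})].
\label{up}
\end{equation}
So both $-\ln\cK$ and $\varepsilon t_{\ast}$ are at least
$I_{\ast}R^{2}-o(R^{2})$.

\subsection{Lower bound on the photon number}

We study the vector
\begin{equation}
u=(E-H)^{-1}|\mathbf{1},0\rangle
=-i\int_{0}^{\infty}e^{iE\tau}\psi(\tau)\,d\tau
\label{res}
\end{equation}
at $E=R^{2}/2+2i$. Its part in the layer $k$ is denoted by $u_{k}$. We shall
bound $u_{k}$ from below at a small value $r=r_{a}$, carry this bound to
$r_{b}=3/\sqrt{2}$, and compare it there with $\cK$. A rotation by
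$e^{-i\pi\cN/4}$ preserves the norms $\|u_{k}\|$ and turns $S$ into
$(a^{2}+a^{\dagger2})/2$. In the first two steps we use this frame, where all
matrix elements of $H$ in the bare basis are nonnegative.

\emph{Small $r$.} For $l=\lfloor R^{2}/100\rfloor$ we write
\[
u=\sum_{j=0}^{l-1}\frac{H^{j}}{E^{j+1}}|\mathbf{1},0\rangle
+(E-H)^{-1}\frac{H^{l}}{E^{l}}|\mathbf{1},0\rangle .
\]
On vectors in the layers $k<l$ the norm of $H$ is at most
$2l+\Lambda\sqrt{2l}\leq0.22R^{2}<|E|/2$. The remainder is therefore smaller
than $2^{-l}$ in norm. Since $0<\arg E\leq4/R^{2}$, all components of all terms
in the sum have phases in $[-0.04,0]$, so they cannot cancel. For $k<l$, the
term $j=k$ alone contributes at least $2^{-k/2}k!\,|E|^{-k-1}$ along
$|\mathbf{1},2k\rangle$. Let $k_{a}=\lfloor r_{a}^{2}R^{2}/4\rfloor$, with
$r_{a}$ fixed and small enough for this contribution to dominate $2^{-l}$
exponentially. For large $R$ and $k=k_{a}-1,k_{a}$ we conclude that
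\begin{equation}
\|u_{k}\|\geq\exp\left[-Cr_{a}^{2}\ln(1/r_{a})R^{2}\right],\qquad
|u_{k}^{+}|\geq\tfrac{1}{2}\|u_{k}\| .
\label{start}
\end{equation}
Here $C$ is independent of $r_{a}$, and $u_{k}^{\pm}$ are the components along
the dressed states
$(|\mathbf{1},2k\rangle\pm|\mathbf{2},2k-1\rangle)/\sqrt{2}$.

\emph{Propagation.} For $r_{a}\leq r_{k}\leq r_{b}$ the blocks of $S$ equal
$k[1+O(R^{-2})]$. The equation $(E-H)u=0$ in these layers can thus be written
for $\Phi_{k}=(u_{k},u_{k-1})$ as
\[
\Phi_{k+1}=\left[T(r_{k})+O(R^{-2})\right]\Phi_{k},\qquad T=T_{+}\oplus T_{-},
\]
where, in the dressed basis,
\[
T_{\pm}=\begin{pmatrix}2w_{\pm}&-1\\1&0\end{pmatrix},\qquad
w_{\pm}=\frac{1\mp2r}{r^{2}} .
\]
We have $w_{+}\geq-1$. Also $w_{-}>\max(1,w_{+})$, because
$r_{b}<1+\sqrt{2}$. Put $\theta_{\pm}=\arccosh\max(1,w_{\pm})$, and fix
$\vartheta>0$ smaller than the minimum of $\theta_{-}-\theta_{+}$ on
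$[r_{a},r_{b}]$.

We split any vector as $\Phi=\Phi^{\prime}+\Phi^{\prime\prime}$, where
$\Phi^{\prime\prime}$ is its spectral projection on the simple eigenvalue
$e^{-\theta_{-}}$ of $T(r)$. This projection is continuous in $r$. The part
$\Phi^{\prime}$ consists of the whole ``$+$'' component and a multiple of the
growing eigenvector of $T_{-}$. By Eq. (\ref{start}), the inequality
\begin{equation}
\|\Phi_{k}^{\prime\prime}\|\leq\Omega\,\|\Phi_{k}^{\prime}\|
\label{cone}
\end{equation}
holds at $k=k_{a}$ with some $\Omega>0$ independent of $R$.

The elements of $T_{+}^{-j}$ are Chebyshev polynomials of the second kind in
$w_{+}$, so $\|T_{+}^{-j}\|\leq Cje^{j\theta_{+}}$. We can therefore fix $j$,
independently of $R$, such that for all $r$ in our interval
\[
\|T^{j}\Phi^{\prime}\|\geq2e^{-j(\theta_{+}+\vartheta)}\|\Phi^{\prime}\|,
\quad
\|T^{j}\Phi^{\prime\prime}\|=e^{-j\theta_{-}}\|\Phi^{\prime\prime}\| .
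\]
As $R\rightarrow\infty$, the product of $j$ consecutive exact matrices is
$T^{j}(r_{k})+o(1)$, and the projection changes by $o(1)$ over these steps,
uniformly in $k$. Hence Eq. (\ref{cone}) implies, for large $R$,
\begin{gather*}
\|\Phi_{k+j}^{\prime}\|\geq e^{-j(\theta_{+}+\vartheta)}\|\Phi_{k}^{\prime}\|,\\
\|\Phi_{k+j}^{\prime\prime}\|\leq
\left[\Omega e^{-j\theta_{-}}+o(1)\right]\|\Phi_{k}^{\prime}\|
\leq\Omega\,\|\Phi_{k+j}^{\prime}\| .
\end{gather*}
So Eq. (\ref{cone}) persists, and we can iterate up to
$k_{b}=r_{b}^{2}R^{2}/4+O(1)=9R^{2}/8+O(1)$. By Eq. (\ref{I}), the sum of the
exponents $j\theta_{+}$ is at most $I_{\ast}R^{2}/2+o(R^{2})$. As $r_{a}$ and
$\vartheta$ can be taken arbitrarily small, we have shown the following. For
every $\delta>0$ and all large $R$ there is a layer $k=9R^{2}/8+O(1)$ with
\begin{equation}
\|u_{k}\|\geq\exp[-(I_{\ast}/2+\delta)R^{2}].
\label{low}
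\end{equation}

\emph{Comparison with $\cK$.} We return to the original frame. By
Eq. (\ref{mono}), the probability of $|X|>R+1$ in the state $\psi(\tau)$ is at
most $2\cK e^{2\tau}$. Equation (\ref{f}), written for the contracting
quadrature $P$, shows that $\langle(|P|-R)_{+}^{2}\rangle$ never increases. Its
initial value is the same as for $X$, so the probability of $|P|>R+1$ is at most
$2\cK$.

Consider a coherent state $|\alpha\rangle$ with
$|\alpha|^{2}=n=9R^{2}/4+O(1)$. At least one of its two mean quadratures is no
smaller than $\sqrt{n}$ in modulus. The part of $|\alpha\rangle$ in which that
quadrature lies in $[-R-1,R+1]$ has a norm of at most $e^{-R^{2}/8+O(R)}$.
Splitting the scalar product accordingly, we get for either atomic level
\[
|\langle\mathbf{i},\alpha|\psi(\tau)\rangle|
\leq\sqrt{2\cK}\,e^{\tau}+e^{-R^{2}/8+O(R)}.
\]
The Fock state $|n\rangle$ is the average of
$|\alpha\rangle/\langle n|\alpha\rangle$ over the circle $|\alpha|^{2}=n$
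\cite{Janszky}, and $|\langle n|\alpha\rangle|^{-1}\leq Cn^{1/4}$. Thus
Eq. (\ref{res}), where $|e^{iE\tau}|=e^{-2\tau}$, gives
\[
\|u_{k}\|\leq C\sqrt{R}\left[\sqrt{\cK}+e^{-R^{2}/8+O(R)}\right].
\]
Since $I_{\ast}/2<0.11<1/8$, this is compatible with Eq. (\ref{low}) only if
$-\ln\cK\leq I_{\ast}R^{2}+o(R^{2})$.

Finally, integration of Eq. (\ref{m}) from $\tau$ to infinity gives
$\langle X^{2}\rangle^{1/2}\geq\sqrt{2\cK}\,e^{\tau}-R$. Because
$2\langle n\rangle+1\geq\langle X^{2}\rangle$, we have
$\varepsilon t_{\ast}\leq-\ln\cK+O(\ln R)$. This completes the proof of
Eq. (\ref{sharp}).

\subsection{Ladders with an even number of levels}

\emph{For every even $N$ there are positive constants $C_{1}$ and $C_{2}$ such
that, for large $g/\varepsilon$,}
\begin{equation}
e^{-C_{1}g^{2}/\varepsilon^{2}}\leq\cK\leq e^{-C_{2}g^{2}/\varepsilon^{2}}.
\label{even}
\end{equation}

The left inequality follows from Eq. (\ref{K}), since $R$ is proportional to
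$g/\varepsilon$. For the right one, note that the leading matrix of $V$ now has
a determinant proportional to $(g_{1}g_{3}\cdots g_{N-1})^{2}\neq0$. The moduli
of the eigenvalues of $V$ in the layer $k$ are thus at least
$\lambda_{1}\sqrt{k}$ for large $k$ and at most $\lambda_{2}\sqrt{k}$ for all
$k$, with constants $\lambda_{2}\geq\lambda_{1}>0$.

We truncate at $k_{1}=\lfloor\delta\Lambda^{2}\rfloor$ and put
$E_{0}=\lambda_{1}\Lambda\sqrt{k_{1}}/4$. An eigenvalue of $H^{\prime}$ with
$|E|\leq E_{0}$ is at a distance of at least $E_{0}$ from the spectrum of
$\Lambda V$ in the layers $k\geq k_{1}/4$. An eigenvalue with $|E|>E_{0}$ is at
a distance of at least $E_{0}/2$ from it in the layers
$k\leq(\lambda_{1}/8\lambda_{2})^{2}k_{1}$. For a small fixed $\delta$ we have
$E_{0}/2\geq4(k_{1}+1)$. The comparison (\ref{comp}) with $w_{k}=2$ then applies
to a fixed fraction of the layers, starting from one end or the other. So
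$U_{0}U_{k_{1}}$ is exponentially small in $\Lambda^{2}$, and the steps leading
to Eq. (\ref{duh}) prove the right inequality in Eq. (\ref{even}).

\section{Conclusions}

We have shown that the equality of increments seen numerically in \cite{Three}
is exact. It holds for any detector with finitely many levels that couples
linearly to the mode, including damped and detuned ones. The parity rule of
\cite{Nlevel} turns out to be a statement about the prefactor: at strong
coupling it tends to a positive limit for odd $N$, and it is exponentially small
but nonzero for even $N$. The same holds for $N-1$ identical two-level atoms,
which form a ladder with $g_{j}\propto\sqrt{j(N-j)}$. For the three-level ladder
we obtained the bounds (\ref{bounds}), the limit (\ref{s33}) of the population
proposed in \cite{Three} as a witness of the DCE, and the solution
(\ref{exact}). For the two-level and V atoms we found the exact exponent
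(\ref{sharp}), so their mean photon number stays small only up to
$t_{\ast}\simeq0.43\,G^{2}/\varepsilon^{3}$.

This late growth is due to rare events with very many photons. By
Eq. (\ref{rare}), the cavity is still empty with a probability close to unity at
$t\sim t_{\ast}$, so the earlier conclusions remain valid for typical runs of an
experiment. For $G/\varepsilon=10$ the leading term of Eq. (\ref{sharp}) is
about $43$. The effect can therefore be missed by numerical work on short time
intervals or with a truncated photon space.

Our strong-coupling results concern the lossless resonant model (\ref{H}); only
Sec. \ref{general} covers damping and counter-rotating terms. We have not found
a closed form of $\cK_{\infty}$ for $g_{2}\neq g$, nor the subleading terms in
Eq. (\ref{sharp}), which matter at moderate $G/\varepsilon$.

\end{document}
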